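\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}

\title{Completely regular codes of strength $1$ in Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to isomorphism the completely regular codes of strength $1$ in the Hamming graphs $H(n,q)$, for all $n$, all $q$ and every covering radius. For covering radius $1$ these are the codes with the second eigenvalue, for which Mogilnykh, Taranenko and Vorob'ev found the parameters and left the structure in $H(3,q)$ open. We show that the codes in $H(3,q)$ correspond bijectively to certain cyclic arrangements of the symbols. Every code of larger covering radius is a Cartesian product of codes with covering radius $1$, an alphabet lifting of a repetition code, or the set of vertices farthest from such a lifting.
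\end{abstract}

\section{Introduction}

The aim of this paper is to describe all completely regular codes of strength $1$ in the Hamming graphs. Completely regular codes were introduced by Delsarte \cite{Del}; surveys can be found in \cite{BRZ}, \cite{KP}. Those of covering radius $1$ are the cells of equitable $2$-partitions, also called perfect $2$-colorings \cite{BKMTV}.

The eigenvalues of $H(n,q)$ are $\lambda_i=n(q-1)-qi$, $0\le i\le n$. A completely regular code has strength $t$ as an orthogonal array exactly when $\lambda_{t+1}$ is its largest eigenvalue below the valency \cite{Del}. Throughout, strength means this exact value. Meyerowitz \cite{Mey} classified the codes of strength $0$, for every covering radius. Strength $2$ already includes all Latin squares, so strength $1$ is the last case in which a comparable description can be expected.

Previous work on strength $1$ concerns covering radius $1$, that is, codes with the second eigenvalue $\lambda_2$. Call a code {\it reduced} if its characteristic function depends on every position. Adding or deleting a position on which it does not depend preserves complete regularity, the intersection array and the indices of the eigenvalues (see e.g.\ \cite{BKMTV}), so it is enough to consider reduced codes. Mogilnykh and Valyuzhenich proved the following; both constructions are recalled in Section~\ref{S:constr}.

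\begin{theorem}[\cite{MV}]\label{T:MV}
For $n\ge4$, a reduced completely regular code in $H(n,q)$ with covering radius $1$ and eigenvalue $\lambda_2$ is isomorphic to a permutation switching code or to the alphabet lifting of the $8$-cycle in $H(4,2)$.
\end{theorem}

For $n=3$, Mogilnykh, Taranenko and Vorob'ev \cite{MTV} determined which intersection arrays $\{\beta;\gamma\}$ occur. They described the codes themselves when $\gamma$ is odd and less than $q/2$, and noted that the classification up to isomorphism remains open. For larger covering radius, the closest work known to us is that of Koolen, Lee, Martin and Tanaka \cite{KLMT}, who studied products of codes and classified the linear codes whose eigenvalues form an arithmetic progression.

We first solve the problem left open in \cite{MTV} (Theorem~\ref{T:H3}). We then remove the restriction on the covering radius and obtain the analogue of Meyerowitz's theorem for strength $1$ (Theorem~\ref{T:main}). The description contains $0/1$ matrices with constant row and column sums as free parameters. This is unavoidable, since for $n=2$ the codes are exactly such matrices.

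Sections~\ref{S:def} and~\ref{S:der} contain definitions and properties of differences of eigenfunctions, a tool that we take from \cite{V}, \cite{MV}. Section~\ref{S:constr} lists the constructions, of which the necklace construction is new. In Section~\ref{S:H3} we show that it gives every code with covering radius $1$ and the second eigenvalue in $H(3,q)$ exactly once. Codes of larger covering radius are treated in Sections~\ref{S:convex} and~\ref{S:affine}, according to the shape of their $\lambda_2$-eigenvector. The classification is stated in Section~\ref{S:main}.

\section{Definitions}\label{S:def}

The vertices of $H(n,q)$ are the words in $\A^n$, where $|\A|=q\ge2$, and two words are adjacent if they differ in one position. A {\it line} of direction $k$ consists of $q$ words that agree outside position $k$. A {\it hyperface} consists of all words with a given symbol in a given position. Two codes are {\it isomorphic} if one is obtained from the other by permuting the positions and the symbols in each position.

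Let $C$ be a nonempty code. The {\it level} $\ell(x)$ of a vertex is its distance to $C$. We write $C_i$ for the set of vertices of level $i$ and $\rho$ for the largest level, the {\it covering radius}. A line meets at most two levels, and they are consecutive. The code is {\it completely regular} (a CRC) if every vertex of $C_i$ has $\beta_i$ neighbors in $C_{i+1}$ and $\gamma_i$ neighbors in $C_{i-1}$, for some constants $\beta_i,\gamma_i$; here $\gamma_0=\beta_\rho=0$. The {\it eigenvalues} of a CRC are those of the tridiagonal quotient matrix $M$ of the partition $C_0,\dots,C_\rho$. They are simple and lie among the $\lambda_i$. The set $C_\rho$ is a CRC with the same cells in reverse order; we call it the {\it opposite} of $C$.

When $\rho=1$ we write $\beta,\gamma$ for $\beta_0,\gamma_1$. The eigenvalue is then $\lambda_2$ exactly when $\beta+\gamma=2q$. We do not assume that $\gamma\le\beta$.

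A function on $\A^n$ has {\it degree at most $d$} if it is a sum of functions that each depend on at most $d$ positions. Equivalently, it is a sum of eigenfunctions for $\lambda_0,\dots,\lambda_d$. Thus a function is a constant plus a $\lambda_2$-eigenfunction if and only if it has degree at most $2$ and equal sums over all hyperfaces. A nonempty proper code is a CRC with $\rho=1$ and eigenvalue $\lambda_2$ if and only if its characteristic function $\chi_C$ is of this form.

A $0/1$ matrix is {\it stochastic of density $p$} if the proportion of ones in every row and every column is $p$. For $0<p<1$, such an $a\times b$ matrix exists whenever $pa$ and $pb$ are integers: write the ones row after row in cyclically consecutive columns.

\section{Derivatives of $\lambda_2$-eigenfunctions}\label{S:der}

A {\it move} $m$ of direction $k$ replaces a given symbol $v$ in position $k$ by a given symbol $v'\ne v$. If $x_k=v$, we call $m$ a move {\it at} $x$ and denote the result by $x+m$. The {\it derivative} $D_m$ of a function $f$ is defined at every vertex $y$: it is the value of $f$ at $y$ with $v'$ in position $k$, minus the value at $y$ with $v$ in position $k$.

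Let $f$ have degree at most $2$. Then $D_m$ has degree at most $1$. For moves $m,t$ of different directions, the number
$$I(m,t)=D_m(y+t)-D_m(y)$$
does not depend on $y$ and is symmetric in $m$ and $t$. If $m,t_1,\dots,t_r$ have distinct directions, then
\begin{equation}\label{e:exp}
D_m(y+t_1+\dots+t_r)=D_m(y)+I(m,t_1)+\dots+I(m,t_r).
\end{equation}
In particular, $f$ is determined by its values within distance $2$ of any one vertex. Two positions {\it interact} if $I(m,t)\ne0$ for some moves of these directions. This defines the {\it interaction graph} of $f$. By (\ref{e:exp}), $f$ is a sum of functions that each depend on the positions of one connected component of this graph.

\begin{proposition}[{\cite[Lemmas 1 and 4]{MV}}]\label{P:cross}
A derivative of a $\lambda_2$-eigenfunction is a $\lambda_1$-eigenfunction. A nonzero $\lambda_1$-eigenfunction with values in $\{0,1,-1\}$ has the form $\chi_P(y_i)-\chi_N(y_j)$, where $P,N$ are nonempty proper subsets of $\A$ with $|P|=|N|$. Either $i=j$ and $P\cap N=\emptyset$ (a {\it string}), or $i\ne j$ (a {\it cross}).
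\end{proposition}

A string takes both values $1$ and $-1$ on every line of direction $i$. Replacing $P,N$ by their complements interchanges the roles of $i$ and $j$ in a cross.

\begin{lemma}\label{l:vector}
Let $C$ be a CRC of strength $1$. Then $M$ has a $\lambda_2$-eigenvector $(u_0,\dots,u_\rho)$ whose differences $d_i=u_{i-1}-u_i$ are positive and form an arithmetic progression.
\end{lemma}

\begin{proof}
The matrix $M$ acts on the differences of a vector by
$$d_i\mapsto\gamma_{i-1}d_{i-1}+(\lambda_0-\beta_{i-1}-\gamma_i)d_i+\beta_id_{i+1}.$$
This is a tridiagonal map with positive off-diagonal entries, and its eigenvalues are those of $M$ other than $\lambda_0$. The largest is $\lambda_2$, so positivity follows from the Perron--Frobenius theorem.

The function $\varphi(x)=u_{\ell(x)}$ is a $\lambda_2$-eigenfunction. Let $\rho\ge2$, and write a vertex of $C_\rho$ as $c+m_1+\dots+m_\rho$ with $c\in C$. Applying any $i$ of these moves to $c$ gives a vertex of level $i$. Computing $I(m_1,m_2)$ for $\varphi$ at $c+m_3+\dots+m_{i+2}$ gives $d_{i+1}-d_{i+2}$, which is therefore independent of $i$.
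\end{proof}

Passing to the opposite code reverses the sequence $d_1,\dots,d_\rho$. So for $\rho\ge2$ there are two cases to consider, $d_1>d_2$ and $d_1=d_2$.

\section{Constructions of completely regular codes of strength $1$}\label{S:constr}

{\bf Construction I (permutation switching \cite{MV}).}
Partition $\A$ into nonempty sets $A_2,\dots,A_n$, and choose stochastic matrices $M_j$ on $A_j\times\A$ of one density $p$, $0<p<1$. A word $x$ with $x_1\in A_j$ is a codeword if $M_j(x_1,x_j)=1$. This is a reduced CRC with $\rho=1$, eigenvalue $\lambda_2$ and $\gamma=2pq$. For $n=2$ every CRC with $\rho=1$ and eigenvalue $\lambda_2$ arises in this way.

\medskip
{\bf Construction II (alphabet lifting, see \cite{BKMTV}).}
Let $k$ divide $q$, and map $\A$ onto an alphabet of size $k$ with equal fibres. The preimage of a CRC in $H(n,k)$ is a CRC in $H(n,q)$. Its numbers $\beta_i,\gamma_i$ are multiplied by $q/k$, and the indices of its eigenvalues are unchanged. We apply this to three kinds of CRCs of strength $1$:
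\begin{itemize}
\item the $8$-cycle $\{0000,1000,1100,1110,1111,0111,0011,0001\}$ in $H(4,2)$;
\item the repetition code $\{(a,\dots,a)\}$ in $H(n,2)$, $n\ge4$;
\item the repetition code $\{(a,a,a)\}$ in $H(3,k)$, $k\ge3$.
\end{itemize}
Their covering radii are $1$, $\lfloor n/2\rfloor$ and $2$, respectively.

\medskip
{\bf Construction III (Cartesian product, see \cite{KLMT}).}
The product of $\rho$ CRCs over $\A$ with covering radius $1$, the second eigenvalue and a common $\gamma$ is a CRC. It has $\gamma_i=i\gamma$, $\beta_i=(\rho-i)(2q-\gamma)$ and eigenvalues $\lambda_0,\lambda_2,\dots,\lambda_{2\rho}$.

\medskip
{\bf Construction IV (necklaces).}
Let $V$ be the disjoint union of three copies $V_1,V_2,V_3$ of $\A$, called {\it parts}, with indices taken modulo $3$. We identify the vertices of $H(3,q)$ with the triples in $V_1\times V_2\times V_3$. A {\it tournament} is an orientation $T$ of the complete tripartite graph on $V$. Put $g(u,v)=1$ if $u\to v$ and $g(u,v)=0$ if $v\to u$. If $T$ has no directed triangle, then
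\begin{equation}\label{e:tour}
\chi(x)=g(x_1,x_2)+g(x_2,x_3)+g(x_3,x_1)-1
\end{equation}
is the characteristic function of a code $C(T)$.

A {\it pure block} is a nonempty subset of one part. A {\it mixed block} is a subset $B$ meeting exactly two parts $V_i,V_{i+1}$, together with a strongly connected orientation of the complete bipartite graph on $B$. The {\it matrix} of this block is $g$ on $(B\cap V_i)\times(B\cap V_{i+1})$. A {\it necklace} is a cyclically ordered partition of $V$ into blocks in which no two consecutive blocks are pure blocks of the same part.

Cut a necklace $\mathcal N$ between two blocks, and direct all arcs between different blocks forward. The resulting tournament has no directed triangle. Its code, denoted by $C(\mathcal N)$, does not depend on the cut, since (\ref{e:tour}) gives the following rule:
\begin{itemize}
\item if $x_i$ and $x_{i+1}$ lie in one block, then $x$ is a codeword when $x_i\to x_{i+1}$;
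\item otherwise $x$ is a codeword when the blocks of $x_1,x_2,x_3$ occur in this cyclic order.
\end{itemize}

We now specify the necklaces that give CRCs. For an integer $\delta$, let $W_\delta$ be the digraph on $\{s\in\mathbb Z^3:s_1+s_2+s_3=\delta\}$ with the following steps $s\to s'$. Each step has a {\it size} $(n_1,n_2,n_3)$.
\begin{itemize}
\item[$(P_i)$] $s_i=s'_i=0$ and $s'_{i+1}>s_{i+1}$. The size is given by $n_i=s'_{i+1}-s_{i+1}$, $n_{i+1}=n_{i-1}=0$.
\item[$(M_i)$] $s_i>0>s'_i$, $s_{i+1}<0<s'_{i+1}$ and $s_is_{i+1}=s'_is'_{i+1}$. The size is given by $n_i=s'_{i+1}-s_{i+1}$, $n_{i+1}=s_i-s'_i$, $n_{i-1}=0$.
\end{itemize}
In both cases
\begin{equation}\label{e:step}
s'_j=s_j+n_{j-1}-n_{j+1},\qquad j=1,2,3.
\end{equation}
So the sizes along a closed walk add up to a vector $(q,q,q)$, and we call $q$ the {\it order} of the walk.

Take a closed walk of order $q$ in which no two cyclically consecutive steps have the same type $P_i$. Partition $V$ into blocks, one for each step and in the same cyclic order, where the block of a step has $n_j$ elements in $V_j$. Give the block of each step $M_i$ an arbitrary stochastic $n_i\times n_{i+1}$ matrix of density
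$$p=-s'_i/n_{i+1}=-s_{i+1}/n_i.$$
The two fractions are equal because $s_is_{i+1}=s'_is'_{i+1}$. Since $0<p<1$, such matrices exist.

These blocks are strongly connected. Indeed, give the arcs from $V_i$ to $V_{i+1}$ weight $1-p$ and the other arcs weight $p$. This is a positive circulation, so every arc lies on a directed cycle. We call the resulting necklaces {\it $\delta$-balanced}.

\begin{theorem}\label{T:walk}
Let $0<\gamma<2q$. The code $C(\mathcal N)$ is a CRC with $\rho=1$, eigenvalue $\lambda_2$ and parameter $\gamma$ if and only if $\mathcal N$ is $(q-\gamma)$-balanced.
\end{theorem}

\begin{proof}
Cut $\mathcal N$ to get blocks $B_1,\dots,B_h$ and a tournament $T$. For $v\in V_i$, let $e(v)$ be the number of arcs into $v$ from $V_{i+1}$ minus the number of arcs into $v$ from $V_{i-1}$.

By (\ref{e:tour}), the sum of $\chi$ over the line of direction $1$ through $x$ is $qg(x_2,x_3)$, plus the number of arcs from $V_1$ into $x_2$, minus the number of arcs from $V_1$ into $x_3$. Hence the sums over the three lines through $x$ add up to
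$$q\chi(x)+q-e(x_1)-e(x_2)-e(x_3).$$
The code is a CRC with array $\{2q-\gamma;\gamma\}$ exactly when this equals $q\chi(x)+\gamma$ for all $x$. This means that $e$ takes a constant value $e_i$ on each $V_i$ and that $e_1+e_2+e_3=q-\gamma$.

Given integers $e_1,e_2,e_3$ with this sum, put $s^0=(e_1,e_2,e_3)$. Define $s^r$ from $s^{r-1}$ by (\ref{e:step}) with $n_j=|B_r\cap V_j|$. Then $s^h=s^0$. For $v\in B_r\cap V_i$ we have $e(v)=e_i-s^{r-1}_i+e'(v)$, where $e'$ is defined like $e$ but counts only arcs inside $B_r$. Writing $s=s^{r-1}$ and $s'=s^r$, the condition on the block $B_r$ is therefore
\begin{equation}\label{e:local}
e'(v)=s_i\quad\text{for all $i$ and all }v\in B_r\cap V_i.
\end{equation}

For a pure block in $V_i$, (\ref{e:local}) says that $s_i=0$, that is, $s\to s'$ is a step $P_i$.

For a mixed block in $V_i\cup V_{i+1}$, it says that every row of the matrix has $s_i$ zeros and every column has $-s_{i+1}$ ones. Then every row has $n_{i+1}-s_i=-s'_i$ ones and every column has $n_i+s_{i+1}=s'_{i+1}$ zeros. All four numbers are positive by strong connectivity. Counting the ones in two ways gives $n_is'_i=n_{i+1}s_{i+1}$, which is equivalent to $s_is_{i+1}=s'_is'_{i+1}$. So $s\to s'$ is a step $M_i$, and the matrix is stochastic of the prescribed density. Conversely, such a step and such a matrix satisfy (\ref{e:local}).
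\end{proof}

By (\ref{e:step}) and (\ref{e:local}), a balanced necklace determines its walk up to the choice of the starting point.

\begin{remark}\rm
Construction D of \cite{MTV} is a necklace with three mixed blocks, where a block with an all-ones matrix splits into two pure blocks. Constructions A--C of \cite{MTV} and Construction I for $n=3$ have at most two mixed blocks. In general the number of mixed blocks is unbounded. For instance, for $\delta\ge1$ the walk
\begin{align*}
(1,-1,\delta)&\to(-1,1,\delta)\to(\delta,1,-1)\to(\delta,-1,1)\\
&\to(-1,\delta,1)\to(1,\delta,-1)\to(1,-1,\delta)
\end{align*}
has order $2\delta+6$. Traversed $r$ times, it gives codes with $q=r(2\delta+6)$, $\gamma=q-\delta$ and $6r$ mixed blocks. By Theorem~\ref{T:H3} below, they are not isomorphic to any code from those constructions.
\end{remark}

\section{CRCs with $\rho=1$ and the second eigenvalue in $H(3,q)$}\label{S:H3}

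We show that necklaces describe all Boolean functions of degree at most $2$ in three variables. No regularity is assumed in the next two lemmas.

\begin{lemma}\label{l:tour}
If $C\subseteq\A^3$ and $\chi_C$ has degree at most $2$, then $C=C(T)$ for a tournament $T$ without directed triangles.
\end{lemma}

\begin{proof}
For $w\in V_3$ let $f_w$ be the matrix $\chi_C(x_1,x_2,w)$. Any two of these matrices differ by an {\it additive} matrix, that is, one of the form $a(x_1)+b(x_2)$. Among all $0/1$ matrices that differ from them by an additive matrix, choose $G$ with the fewest ones.

Write $f_w-G=a(x_1)+b(x_2)$ with integer-valued $a,b$. The oscillations (maximum minus minimum) of $a$ and $b$ add up to at most $2$. Suppose that one of them is $2$. Then $f_w-G$ depends on one variable only and takes the value $-1$. So the $0/1$ matrix $\min(f_w,G)=G+\min(f_w-G,0)$ differs from $G$ by an additive matrix and has fewer ones, a contradiction.

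Hence both oscillations are at most $1$. As $f_w-G$ takes values in $\{-1,0,1\}$, we can shift $a$ and $b$ by constants to get
$$f_w(x_1,x_2)=G(x_1,x_2)+a_w(x_1)+b_w(x_2)-1$$
with $a_w,b_w$ taking values in $\{0,1\}$. Define $T$ by $g(x_1,x_2)=G(x_1,x_2)$, $g(x_2,w)=b_w(x_2)$ and $g(w,x_1)=a_w(x_1)$. Then (\ref{e:tour}) equals $\chi_C$. On a directed triangle it would equal $-1$ or $2$, so there is none.
\end{proof}

Let $T$ have no directed triangle. By a theorem of Bondy \cite{Bondy}, a strongly connected orientation of a complete multipartite graph with at least three parts contains a directed triangle. So every strong component of $T$ is a single vertex or a mixed block.

List the strong components so that all arcs between them go forward. Close the list into a cycle, and merge each maximal run of single vertices of one part into a pure block. Any two admissible lists are connected by transpositions of consecutive components with no arc between them, and such components are single vertices of one part. So the resulting necklace $\mathcal N(T)$ depends only on $T$. We have $C(\mathcal N(T))=C(T)$. If $T$ is obtained by cutting a necklace $\mathcal N$, then $\mathcal N(T)=\mathcal N$.

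The next proof uses reversals of directed cuts, a standard operation on orientations (cf.\ \cite{Pretzel}).

\begin{lemma}\label{l:unique}
If $T,T'$ have no directed triangles and $C(T)=C(T')$, then $\mathcal N(T)=\mathcal N(T')$.
\end{lemma}

\begin{proof}
The function $h=g'-g$ is antisymmetric and sums to zero around every triangle. Fix $w_0\in V_3$ and put $p(v)=h(v,w_0)$ for $v\in V_1\cup V_2$. Then $h(x_1,x_2)=p(x_1)-p(x_2)$. It follows that for $w\in V_3$ the number $h(w,v)+p(v)$ is the same for all $v\in V_1\cup V_2$; call it $p(w)$. Now $h(u,v)=p(u)-p(v)$ on all edges.

We use induction on the oscillation of $p$. If $p$ is constant, then $T=T'$. Otherwise let $S$ be the set where $p$ is maximal. For adjacent $u\in S$ and $v\notin S$ we have $h(u,v)\ge1$, so $v\to u$ in $T$. Thus no arc of $T$ leaves $S$, and the components of $T$ can be listed with those in $S$ last.

Reverse all arcs entering $S$ to obtain $T''$. This only moves the final segment of the list to the front. Hence $T''$ has no directed triangle, $\mathcal N(T'')=\mathcal N(T)$ and $C(T'')=C(T)$. The pair $T'',T'$ corresponds to the function $p-\chi_S$, which has smaller oscillation.
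\end{proof}

The {\it reverse} of a necklace is obtained by reversing its cyclic order and all arcs in its blocks. Consider a bijection of $V$ that permutes the parts. Two necklaces are {\it equivalent} if some such bijection is even on the parts and maps one necklace to the other, or is odd on the parts and maps one to the reverse of the other. So an equivalence class is a cyclic list of block sizes and of matrices up to row and column permutations, taken up to the action of $S_3$.

\begin{theorem}\label{T:H3}
Let $0<\gamma<2q$. The map $\mathcal N\mapsto C(\mathcal N)$ is a bijection from the $(q-\gamma)$-balanced necklaces onto the CRCs in $H(3,q)$ with $\rho=1$, eigenvalue $\lambda_2$ and parameter $\gamma$. Two such codes are isomorphic if and only if their necklaces are equivalent.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:tour} and~\ref{l:unique}, every code whose characteristic function has degree at most $2$ equals $C(\mathcal N)$ for exactly one necklace. The first claim now follows from Theorem~\ref{T:walk}.

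The automorphisms of $H(3,q)$ are the bijections of $V$ that permute the parts. Such a bijection maps $C(\mathcal N)$ to the code of the image of $\mathcal N$ if it is even on the parts, and to the code of the reversed image if it is odd. The second claim follows from uniqueness.
\end{proof}

Uniqueness also shows that $C(\mathcal N)$ is reduced unless some part $V_i$ forms a single pure block.

\section{CRCs with $\rho\ge2$ and a strictly convex eigenvector}\label{S:convex}

In this section $C$ is a reduced CRC of strength $1$ with $\rho\ge2$ and $d_1>d_2$. Derivatives refer to $\varphi(x)=u_{\ell(x)}$. Since $d_1$ is the largest difference, $|D_m|\le d_1$ for every move $m$.

A {\it box} is a set $B=B_1\times\dots\times B_n$ with nonempty {\it sides} $B_k\subseteq\A$. The distance between two boxes is the number of positions in which their sides are disjoint.

\begin{lemma}\label{l:boxes}
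The connected components of $C$ are boxes at pairwise distance at least $3$. There is a number $N\ge3$ such that each of them has $N$ sides of size $\gamma_1<q$, and all its other sides equal $\A$.
\end{lemma}

\begin{proof}
First we show that the neighbors in $C$ of a vertex $y\in C_1$ lie on one line. Suppose that $y+t,\,y+t'\in C$ for moves of different directions, and choose $m$ with $y+m\in C_2$. Then $m$ has a third direction, and $y+t+m,\,y+t'+m\in C_1$. So $D_m(y)=-d_2$ and $D_m(y+t)=D_m(y+t')=-d_1$. By (\ref{e:exp}), $D_m(y+t+t')=d_2-2d_1<-d_1$, which is impossible.

Consequently, both common neighbors of two codewords at distance $2$ are codewords. In particular, different components are at distance at least $3$.

Fix $c\in C$, and let $B_k$ be the set of $k$th symbols of the codewords on the line of direction $k$ through $c$. By induction on the distance from $c$, the box $B=\prod B_k$ lies in $C$. Suppose that a codeword adjacent to $B$ has a symbol outside $B_k$ in position $k$. Changing its other symbols to those of $c$, one at a time, gives codewords at every step, contrary to the definition of $B_k$. So $B$ is a component.

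If $B_k\ne\A$, a vertex outside $B$ on the line of direction $k$ through $c$ has exactly $|B_k|$ neighbors in $C$. So $|B_k|=\gamma_1$, and the number of proper sides is $N=\beta_0/(q-\gamma_1)$. A code of strength $1$ meets every hyperface, so $C$ is not a single box. Two components are at distance at least $3$, whence $N\ge3$.
\end{proof}

\begin{theorem}\label{T:convex}
The code $C$ is isomorphic to an alphabet lifting of the repetition code in $H(3,k)$, $k\ge3$, or in $H(n,2)$, $n\ge4$.
\end{theorem}

\begin{proof}
Let $N=3$. By Lemma~\ref{l:boxes}, all components have their proper sides in the same three positions, and in each of these positions the sides are pairwise disjoint. They cover $\A$ because $C$ meets every hyperface. So $C$ is a lifting of the repetition code in $H(3,k)$ with $k=q/\gamma_1$, and $k\ge3$ because $\rho\ge2$.

Let $N\ge4$, and fix a component $B$. We claim that every vertex at distance $2$ from $B$ lies in $C_2$. Otherwise some codeword is at distance $3$ from $B$. Write it as $c+m_1+m_2+m_3$, where $c\in B$ and the moves leave three sides of $B$. Let $m_4$ be a move at $c$ that leaves a fourth side.

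The vertices $c+m_1+m_3$ and $c+m_2+m_3$ lie in $C_1$, so $I(m_3,m_1)=I(m_3,m_2)=d_1$. Also $I(m_3,m_4)\ge u_0-2u_1+u_2>0$. By (\ref{e:exp}),
$$D_{m_3}(c+m_1+m_2+m_4)=-d_1+2d_1+I(m_3,m_4)>d_1.$$
This contradiction proves the claim.

Let $U$ be the quadratic polynomial with $U(j)=u_j$ for $j=0,1,2$. It is strictly convex. The distance from $x$ to $B$ has degree $1$, so $U(d(x,B))$ has degree at most $2$. This function agrees with $\varphi$ within distance $2$ of a vertex of $B$, and therefore everywhere.

Thus $U(j)\le u_0=U(0)$ for $0\le j\le N$, and equality holds for some $j>0$ because $C\ne B$. By strict convexity it holds only for $j=N$. So $C$ consists of $B$ and the box obtained by complementing the proper sides of $B$. Lemma~\ref{l:boxes} gives $q-\gamma_1=\gamma_1$, and $n=N$ since $C$ is reduced.
\end{proof}

\section{CRCs with $\rho\ge2$ and an affine eigenvector}\label{S:affine}

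In this section $C$ is a reduced CRC of strength $1$ with $\rho\ge2$ and $d_1=d_2$. Then $\ell$ itself is a constant plus a $\lambda_2$-eigenfunction, which gives
\begin{equation}\label{e:lin}
\beta_i-\gamma_i=\beta_0-2qi,\qquad 0\le i\le\rho.
\end{equation}
Derivatives now refer to $\ell$. By Proposition~\ref{P:cross}, each of them is zero, a string or a cross.

A move $m$ at $x$ is {\it ascending} if $D_m(x)=1$. Two moves are {\it compatible} if they have different directions and $I(m,t)=0$; otherwise they {\it conflict}. If $m$ ascends at $x$ and $t$ ascends at $x+m$, then their directions differ and $x+t$ has level $\ell(x)+1$. Hence
\begin{equation}\label{e:asc}
\parbox{0.8\textwidth}{if $m$ ascends at $x$, then the ascending moves at $x+m$ are exactly the ascending moves at $x$ that are compatible with $m$.}
\end{equation}

An {\it ascending pair} at $x$ consists of two compatible ascending moves. A {\it common conflict} of the pair is an ascending move at $x$ that conflicts with both. By (\ref{e:asc}) and inclusion--exclusion, an ascending pair at a vertex of level $i$ has exactly
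$$\mu_i=\beta_i-2\beta_{i+1}+\beta_{i+2}$$
common conflicts. We show that there are none.

\begin{lemma}\label{l:mu}
All the numbers $\mu_i$, $0\le i\le\rho-2$, have the same value $\mu$, and $\mu\in\{0,q\}$.
\end{lemma}

\begin{proof}
Let $m_1,m_2$ be an ascending pair at $x\in C_i$, where $i\le\rho-3$, and let $m_3$ ascend at $x+m_1+m_2$. By (\ref{e:asc}), $m_1,m_2$ is an ascending pair at $x+m_3\in C_{i+1}$, and its common conflicts there are also common conflicts at $x$. So $\mu_{i+1}\le\mu_i$. By (\ref{e:lin}) we also have $\mu_i=\gamma_i-2\gamma_{i+1}+\gamma_{i+2}$, so the same argument for the opposite code gives $\mu_i\le\mu_{i+1}$.

Thus $\beta_i+\gamma_i$ equals $\mu i^2$ plus an affine function of $i$. Consider the matrix $\lambda_0I-M$. It annihilates the constant vector and maps the vector $(i)$ to $(2qi-\beta_0)$. It maps $(i^2)$ to the vector with entries
$$-2i(\beta_i-\gamma_i)-(\beta_i+\gamma_i)=(4q-\mu)i^2+\text{an affine function of }i.$$
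So its characteristic polynomial is divisible by $z(z-2q)(z-4q+\mu)$. Its eigenvalues are distinct nonnegative multiples of $q$, and $q$ is not among them. Hence $4q-\mu$ is a multiple of $q$ that is at least $3q$. Since $\mu\ge0$, the lemma follows.
\end{proof}

Let $m_1,m_2$ be an ascending pair at $x\in C_i$. We number the positions so that $m_1,m_2$ have directions $1,2$, and put $y=x+m_1$, $y'=x+m_2$. Let $\nu_1,\nu_2$ be the numbers of common conflicts of directions $1,2$.

The line of direction $1$ through $x$ has levels $i,i+1$, and the parallel line through $y'$ has levels $i+1,i+2$. Therefore
\begin{equation}\label{e:line}
\parbox{0.8\textwidth}{on the line of direction $1$ through $x$, the function $D_{m_2}$ has $\nu_1$ zeros and $q-\nu_1$ ones.}
\end{equation}
It equals $1$ at $x$ and $y$, so $\nu_1\le q-2$. The same statements hold with the indices interchanged.

\begin{lemma}\label{l:third}
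Every common conflict of an ascending pair has the direction of one of the two moves. Hence $\nu_1+\nu_2=\mu$.
\end{lemma}

\begin{proof}
For a vertex $w$, let $a_k(w)$ be the sum of $\ell(w')-\ell(w)$ over the vertices $w'$ of the line of direction $k$ through $w$. The nonzero terms have one sign, so
\begin{equation}\label{e:cons}
\sum_k|a_k(w)|=\beta_{\ell(w)}+\gamma_{\ell(w)}.
\end{equation}
We have $a_1(y)<0<a_2(y)$ and $a_2(y')<0<a_1(y')$. By (\ref{e:line}),
\begin{equation}\label{e:nu}
a_1(y')-a_1(y)=q-\nu_1,\qquad a_2(y)-a_2(y')=q-\nu_2.
\end{equation}

Suppose that $t$ is a common conflict of a third direction. Then $D_t(x)=1$ and $D_t(y),D_t(y')\le0$. Also $D_t(y)+D_t(y')-1=D_t(x+m_1+m_2)\ge-1$, so $D_t(y)=D_t(y')=0$. Hence $D_t$ is a cross $\chi_P(w_1)-\chi_N(w_2)$ with $|P|=|N|=s$ and $0<s<q$. Moreover, $y_1\notin P$, $y_2\notin N$, $y'_1\in P$ and $y'_2\in N$.

The vertices $y$ and $y+t$ have the same level. In passing from $y$ to $y+t$, the number $a_1$ increases by $s$, the number $a_2$ decreases by $s$, and all other $a_k$ are unchanged. By (\ref{e:cons}),
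$$|a_1(y)+s|+|a_2(y)-s|=a_2(y)-a_1(y).$$
The only positive solution is $s=a_2(y)-a_1(y)$.

In passing from $y'$ to $y'+t$, the number $a_1$ decreases by $q-s$ and $a_2$ increases by $q-s$. The same argument gives $q-s=a_1(y')-a_2(y')$. Adding the two equalities and using (\ref{e:nu}), we get $\nu_1+\nu_2=q$. Together with $t$, this gives more than $q$ common conflicts, contrary to Lemma~\ref{l:mu}.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $m_1,m_2$ be an ascending pair, and let $D_{m_1}$ depend on a position $k$ other than their two directions. Then, at some vertex, $m_2$ forms an ascending pair with a move of direction $k$.
\end{lemma}

\begin{proof}
The function $D_{m_1}$ has degree $1$ and is maximal at $x$. So there is a move $t$ at $x$ of direction $k$ with $I(m_1,t)<0$, and then $D_t(x)\ge0$.

If $D_t(x)=1$, then $t$ is compatible with $m_2$ by Lemma~\ref{l:third}. If $D_t(x)=0$, then $D_t(y)=-1$. In this case the inverse of $t$ ascends from $y+t$ to $y$, and $m_2$ ascends at $y$. By (\ref{e:asc}) they form an ascending pair at $y+t$.
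\end{proof}

The {\it support} of a move $m$ consists of its direction and the positions on which $D_m$ depends.

\begin{lemma}\label{l:disjoint}
We have $\mu=0$, and the two moves of an ascending pair have disjoint supports.
\end{lemma}

\begin{proof}
Suppose that $\mu=q$. Then $\nu_1,\nu_2>0$ for every ascending pair. By (\ref{e:line}), the derivative of each move of a pair is then a cross that depends on the direction of the other move.

Let $D_{m_2}$ depend on positions $1$ and $3$. By Lemma~\ref{l:transfer}, $m_1$ forms an ascending pair with a move of direction $3$. So $D_{m_1}$ depends on positions $2$ and $3$.

By (\ref{e:line}) and the form of a cross, $I(m_2,t)=-1$ for $q-\nu_1$ of the moves $t$ at $x$ of direction $3$. Likewise $I(m_1,t)=-1$ for $q-\nu_2$ of them. These two numbers add up to $q$, while there are only $q-1$ such moves. So some $t$ satisfies both equalities. Then $D_t(x)=D_t(x+m_1+m_2)+2\ge1$, and $t$ is a common conflict of direction $3$. This contradicts Lemma~\ref{l:third}.

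Hence $\mu=0$. Now (\ref{e:line}) shows that, in every ascending pair, the derivative of one move does not depend on the direction of the other. By Lemma~\ref{l:transfer}, the two derivatives cannot both depend on a third position.
\end{proof}

\begin{theorem}\label{T:affine}
After a permutation of positions, $C$ is a Cartesian product of $\rho$ reduced CRCs with covering radius $1$, the second eigenvalue and $\gamma=\gamma_1$.
\end{theorem}

\begin{proof}
Since $\mu=0$, we have $\beta_i=(\rho-i)b$ for some $b$. Moreover, conflict is an equivalence relation on the ascending moves at any vertex. By (\ref{e:asc}), every class has $\beta_i-\beta_{i+1}=b$ elements. So at a fixed codeword $c$ there are $\rho$ classes.

Let $Q$ be one of them. Let $K$ be the union of the supports of its moves, and let $F$ be the set of words that agree with $c$ on $K$. At every vertex of $F$ the $b$ moves of $Q$ ascend and conflict pairwise, so they form a whole class there.

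Let $t$ be a move of direction $k\notin K$ such that $D_t$ does not vanish identically on $F$. Then $t$ or its inverse ascends at some vertex of $F$, and there it is compatible with all of $Q$. By Lemma~\ref{l:disjoint}, $D_t$ does not depend on any position of $K$.

Let $L$ be the set of positions outside $K$ on which the restriction of $\ell$ to $F$ depends. We claim that no position of $L$ interacts with a position outside $L$.
\begin{itemize}
\item Let $k\in L$, and let $t$ replace $v$ by $v'$ in position $k$. If $D_t$ does not vanish on $F$, we have seen that it does not depend on $K$. If it does vanish on $F$, there is a symbol $v''$ such that the derivatives for $v\mapsto v''$ and $v'\mapsto v''$ do not vanish on $F$. Neither of them depends on $K$, and $D_t$ is their difference. So $k$ does not interact with $K$.
\item Let $k\notin K\cup L$. Every derivative of direction $k$ vanishes on $F$. Having degree at most $1$, it depends only on positions of $K$. So $k$ does not interact with $L$.
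\end{itemize}

The directions of the moves of $Q$ lie outside $L$. The directions of the other classes at $c$ lie in $L$, by Lemma~\ref{l:disjoint}. As $Q$ was arbitrary, the interaction graph of $\ell$ has at least $\rho$ components.

Write $\ell=\ell_1+\dots+\ell_r$, with one summand for each component and $\ell_j(c)=0$. The summands are nonnegative and integer-valued. They are nonconstant because $C$ is reduced. Since $\rho=\sum_j\max\ell_j$ and $r\ge\rho$, we get $r=\rho$, and every $\ell_j$ is $0/1$-valued.

Each $\ell_j$ has degree at most $2$ and, like $\ell$, has equal sums over the hyperfaces. So its zero set, taken on its own positions, is a reduced CRC with covering radius $1$ and the second eigenvalue. The code $C$ is the product of these zero sets. Counting the neighbors in $C$ of a vertex of $C_1$ shows that each factor has $\gamma=\gamma_1$.
\end{proof}

\section{The classification of CRCs of strength $1$ in $H(n,q)$}\label{S:main}

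Call a code in $H(n,q)$ {\it basic} if it is one of the following:
\begin{itemize}
\item a code of Construction I with $n=2$ or $n\ge4$;
\item a code $C(\mathcal N)$ in $H(3,q)$, where $\mathcal N$ is $(q-\gamma)$-balanced, $0<\gamma<2q$, and no part is a single block;
\item the alphabet lifting of the $8$-cycle, for $n=4$ and even $q$.
\end{itemize}
By Theorems~\ref{T:MV} and~\ref{T:H3}, these are, up to isomorphism, all the reduced CRCs with $\rho=1$ and the second eigenvalue.

The isomorphisms between basic codes are as follows. For $n=3$ they are given by Theorem~\ref{T:H3}. For $n=2$ the complete invariant is the matrix, up to transposition and permutations of rows and columns. For Construction I with $n\ge4$, the interaction graph is a star centered at position $1$, and $A_j$ consists of the symbols $v$ for which the restriction of $\chi_C$ to $x_1=v$ depends on position $j$. So the complete invariant is the multiset of the matrices $M_j$, each up to permutations of rows and columns. The lifting of the $8$-cycle is unique for each even $q$, and it is distinguished by its interaction graph, which is a $4$-cycle.

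\begin{theorem}\label{T:main}
A reduced code in $H(n,q)$ is completely regular of strength $1$ if and only if it is isomorphic to one of the following.

1. A Cartesian product of $\rho\ge1$ basic codes with the same $\gamma$.

2. The alphabet lifting of the repetition code in $H(n,2)$, where $n\ge4$ and $q$ is even, or its opposite.

3. The alphabet lifting of the repetition code in $H(3,k)$, where $k\ge3$ divides $q$, or its opposite.

Two products in item 1 are isomorphic if and only if their factors are isomorphic in some order. There are no other isomorphisms between the listed codes.
\end{theorem}

\begin{proof}
The listed codes are CRCs of strength $1$ by Section~\ref{S:constr}. Conversely, let $C$ be a reduced CRC of strength $1$. If $\rho=1$, it is isomorphic to a basic code. If $\rho\ge2$ and $d_1=d_2$, we apply Theorem~\ref{T:affine}. If $\rho\ge2$ and $d_1\ne d_2$, we apply Theorem~\ref{T:convex} to $C$ or to its opposite, which is also reduced.

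A nonconstant $0/1$-valued function is not a sum of two nonconstant functions on disjoint sets of positions. So a basic code has a connected interaction graph. The factors of a product therefore correspond to the components of the interaction graph of $\ell$, and an isomorphism permutes them. For fixed $n$ and $q$, the codes of items 2 and 3 differ from each other and from the products in their intersection arrays; see Table 1.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Item & $\rho$ & Intersection numbers & Eigenvalues\\
\hline
1 & any & $\beta_i=(\rho-i)(2q-\gamma)$, \ $\gamma_i=i\gamma$ & $\lambda_0,\lambda_2,\dots,\lambda_{2\rho}$\\
\hline
2 & $\lfloor n/2\rfloor$ & $\beta_i=(n-i)q/2$ for $i<\rho$, \ $\gamma_i=iq/2$, & $\lambda_0,\lambda_2,\dots,\lambda_{2\rho}$\\
 & & except that $\gamma_\rho=nq/2$ for even $n$ & \\
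\hline
3 & $2$ & $\frac qk\cdot\{3(k-1),\,2(k-2);\ 1,\,6\}$ & $\lambda_0,\lambda_2,\lambda_3$\\
\hline
\end{tabular}
\caption{The CRCs of strength $1$ in Hamming graphs. The opposite codes have the reversed arrays. The values of $\gamma$ that occur in item 1 are those found in \cite{MTV}.}
\end{table}

A product of at least two basic codes has at least four positions. So in dimension $3$ we obtain all completely regular codes, of any covering radius.

\begin{corollary}
Up to isomorphism, a CRC in $H(3,q)$ other than $\A^3$ is one of the following: a code of strength $0$, classified in \cite{Mey}; the code of a balanced necklace; an alphabet lifting of the repetition code in $H(3,k)$, $k\ge3$, or its opposite; or a code that meets all lines in the same number of vertices.
\end{corollary}

\begin{proof}
The last case is strength $2$. Strength $1$ is covered by Theorems~\ref{T:H3} and~\ref{T:main}.
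\end{proof}

\begin{thebibliography}{99}

\bibitem{BKMTV} E.~A. Bespalov, D.~S. Krotov, A.~A. Matiushev, A.~A. Taranenko, K.~V. Vorob'ev, Perfect 2-colorings of Hamming graphs, J. Combin. Des. 29 (2021), 367--396.

\bibitem{Bondy} J.~A. Bondy, Diconnected orientations and a conjecture of Las Vergnas, J. London Math. Soc. (2) 14 (1976), 277--282.

\bibitem{BRZ} J.~Borges, J.~Rif\`a, V.~A. Zinoviev, On completely regular codes, Probl. Inf. Transm. 55 (2019), 1--45.

\bibitem{Del} P.~Delsarte, An algebraic approach to the association schemes of coding theory, Philips Res. Rep. Suppl. 10 (1973).

\bibitem{KLMT} J.~H. Koolen, W.~S. Lee, W.~J. Martin, H.~Tanaka, Arithmetic completely regular codes, Discrete Math. Theor. Comput. Sci. 17:3 (2016), 59--76.

\bibitem{KP} D.~S. Krotov, V.~N. Potapov, Completely regular codes and equitable partitions, in: M.~Shi, P.~Sol\'e (eds.), Completely Regular Codes in Distance Regular Graphs, Chapman and Hall/CRC, 2025, 1--84.

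\bibitem{Mey} A.~Meyerowitz, Cycle-balance conditions for distance-regular graphs, Discrete Math. 264 (2003), 149--165.

\bibitem{MTV} I.~Mogilnykh, A.~Taranenko, K.~Vorob'ev, Completely regular codes with covering radius 1 and the second eigenvalue in 3-dimensional Hamming graphs, Discrete Math. 348 (2025), 114296; arXiv:2403.02702.

\bibitem{MV} I.~Mogilnykh, A.~Valyuzhenich, Equitable 2-partitions of the Hamming graphs with the second eigenvalue, Discrete Math. 343 (2020), 112039; arXiv:1903.12333.

\bibitem{Pretzel} O.~Pretzel, On reorienting graphs by pushing down maximal vertices, Order 3 (1986), 135--153.

\bibitem{V} A.~Valyuzhenich, Minimum supports of eigenfunctions of Hamming graphs, Discrete Math. 340 (2017), 1064--1068.

\end{thebibliography}

\end{document}
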